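\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Round}{\textsc{Round}}

\title{Separators Suffice for\\ Planar Length-Constrained Directed Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hershkowitz, Huang, Jain and Korimilli recently gave an LP-competitive $O(\log^2k/\epsilon)$ approximation with length slack $1+\epsilon$ for length-constrained directed Steiner tree in planar graphs. Their algorithm buys a hierarchy of separators and then repairs its distances by buying shortcuts.

We show that no shortcuts are needed. It is enough that, when a separator is contracted into the root, each edge leaving it inherits the distance from the root to its tail. The theorem then follows from two short inductions, and it holds against a weaker, polynomial-size LP that bounds only the average length of each flow. Our length guarantee is additive, which also shortens the proof of their $O(\log^5k/\epsilon^2)$ approximation for planar length-constrained Steiner forest.
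\end{abstract}

\section{Introduction}

In length-constrained network design, every edge of a graph has a cost and a length, and we want a cheap subgraph in which prescribed vertices are close together. In \textbf{length-constrained directed Steiner tree (LC-DST)}, the subgraph must contain a directed path of length at most $h$ from a root $r$ to each of $k$ terminals. In \textbf{length-constrained Steiner forest (LC-SF)}, the graph is undirected and each of $k$ pairs $(s_i,t_i)$ needs a path of length at most $h$. The directed version of LC-SF is called \textbf{LC-DSF}.

An \textbf{$\alpha$ approximation with length slack $\beta$} may use paths of length $\beta h$ and may pay $\alpha$ times the optimum for the bound $h$. It is \textbf{LP-competitive} if it pays at most $\alpha$ times the value of the natural path relaxation, given in Section~\ref{sec:lp}.

On planar graphs, the standard method is to buy a shortest path separator, contract it into the root, and recurse. For LC-DST, Chekuri and Jain \cite{CJ} showed that this gives an LP-competitive $O(\log^2k)$ approximation. Their length slack is $O(\log k)$, because each level of the recursion can add $O(h)$ to a path. Hershkowitz, Huang, Jain and Korimilli \cite{HHJK} brought the slack down to $1+\epsilon$. Following earlier work on undirected graphs \cite{HH}, they add a second phase that buys \emph{shortcuts} into the separators, and much of their proof is devoted to choosing and paying for these shortcuts. This suggests a question:
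\begin{quote}\centering
\textit{Can the separator recursion reach length slack $1+\epsilon$ on its own?}
\end{quote}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccl}
\toprule
\textbf{Reference} & \textbf{Cost} & \textbf{Length Slack} & \textbf{Edges Bought}\\
\midrule
\cite{HH} (undirected only) & $O(\log^3n/\epsilon)$ & $1+\epsilon$ & separators and shortcuts\\
\cite{CJ} & $O(\log^2k)$ & $O(\log k)$ & separators\\
\cite{HHJK} & $O(\log^2k/\epsilon)$ & $1+\epsilon$ & separators and shortcuts\\
Theorem~\ref{thm:dst} & $O(\log^2k/\epsilon)$ & $1+\epsilon$ & separators\\
\bottomrule
\end{tabular}
\caption{LP-competitive algorithms for the rooted problem in $n$-vertex planar graphs.}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

It can. Our main contribution is a short proof of the main theorem of \cite{HHJK}; see Table~\ref{tab:results}.

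\begin{theorem}[LC-DST; {\cite[Theorem 1.1]{HHJK}}]\label{thm:dst}
For every $\epsilon\in(0,1)$, planar LC-DST has a deterministic polynomial-time LP-competitive $O(\log^2k/\epsilon)$ approximation with length slack $1+\epsilon$.
\end{theorem}

\noindent
The proof is in Section~\ref{sec:dst}. Apart from linear programming and flow decomposition, it uses only the classical three-path separator lemma. It also gives slightly more than the theorem states. The cost is at most $6(\log_2k+1)^2/\epsilon$ times the value of a weaker relaxation of polynomial size, so no restricted shortest path oracle is needed.

We then use the same rounding to reprove the forest theorem.

\begin{theorem}[LC-SF; {\cite[Theorem 1.2]{HHJK}}]\label{thm:sf}
For every $\epsilon\in(0,1)$, planar LC-SF has a deterministic polynomial-time LP-competitive $O(\log^5k/\epsilon^2)$ approximation with length slack $1+\epsilon$.
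\end{theorem}

\noindent
The gain here is more modest. Section~\ref{sec:sf} follows the plan of \cite{HHJK} and proves every step, but it no longer needs their median distances or dummy terminals. Their LC-DSF result follows from Theorem~\ref{thm:dst} by the same black-box reduction as before (Appendix~\ref{sec:dsf}). We do not revisit their hardness results.

\subsection{Overview and Intuition}

\paragraph{Where Length Is Lost.}
Ordinary contraction forgets how far the vertices of a separator are from the root. The next separator may therefore start at a distant vertex of the old one, even when a much more direct route exists. Shortcuts correct this mistake after it has been made.

\paragraph{Our Approach.}
We keep the forgotten information. When a separator $Q$ is contracted, an edge leaving $Q$ at a vertex $a$ is lengthened by the length of $Q[r,a]$. Lengths in a subinstance are then true lengths from the original root, and each new separator is already a good route to all of its vertices.

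\paragraph{Analysis.}
Consider a subinstance with LP cost $X$. We cut its separator $Q$ from a shortest path tree for the weight $w=l+(\delta/X)\,c$, where $l$ is length, $c$ is cost and $\delta\approx\epsilon h/\log k$. A path with $w$-weight $O(h)$ costs $O(hX/\delta)=O(X\log k/\epsilon)$, and there are $O(\log k)$ levels. This is the whole cost analysis.

For length, take any path $P$ from the root, and let $a$ be its last vertex on $Q$. The path $Q[r,a]$ is $w$-shortest, so substituting it for $P[r,a]$ lengthens $P$ by at most $(\delta/X)\,c(P)$. We call this the \emph{toll} that $P$ pays to enter the next level. A terminal's flow pays an average toll of at most $\delta$ per level, and thus at most $\epsilon h$ in total.

\subsection{Related Work}

\paragraph{Planar Directed Steiner Tree.}
The recursion that prunes far vertices, buys three shortest paths and contracts them is due to Friggstad and Mousavi \cite{FM}. Chekuri, Jain, Kulkarni, Zheng and Zhu \cite{CJKZZ} made it LP-competitive by using the LP cost of a subinstance as its scale.

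\paragraph{Length Constraints.}
In general undirected graphs, the rooted problem has an $O(\log k)$ approximation with length slack $O(\log k)$ \cite{Marathe}. Mixing cost and length into one weight is a standard device \cite{MMP,HHZ}, and it was combined with planar separators in \cite{HH,CJ}.

Our closest source is \cite{HHJK}. Up to scaling, our weight $w$ is their hierarchical mixture metric, and averaging tolls over a flow is a form of their canonical path argument. They also account for distances from the root when choosing shortcuts. What is new here is to put those distances into the tree from which the separator is cut. This removes their shortcut phase, its purchase rule and its cost-to-length charging. It also lets a single induction replace their separate arguments about pruning and about length.

The cost scales, chunks and flow thresholds of Section~\ref{sec:sf} all come from \cite{HHJK}, who relate their overlap bound to an argument of Iglesias et al.\ \cite{IRRS}.

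\section{Preliminaries}

\subsection{Notation}

Graphs may have parallel edges. Costs $c$ and lengths $l$ are nonnegative rationals, and $h>0$. For a function $g$ on edges, $g(F)$ is its sum over an edge set or subgraph $F$, and $g\cdot x=\sum_e g(e)x_e$. We write $d_F(u,v)$ for the $l$-distance from $u$ to $v$ in $F$, and $P[u,v]$ for the $u$--$v$ path inside a path or tree $P$. In a directed graph, paths are directed, but components and planarity refer to the underlying undirected graph. Inside $O(\cdot)$, we read $\log k$ as at least $1$.

A \emph{unit $u$--$v$ flow} $f$ assigns values $f_P\ge0$, summing to $1$, to the $u$--$v$ paths. It \emph{fits in} $x\in\mathbb R_{\ge0}^E$ if $\sum_{P\ni e}f_P\le x_e$ for every edge $e$. Write $g(f)=\sum_Pf_P\,g(P)$. Exchanging the order of summation shows that
\begin{equation}\label{eq:avg}
g(f)\le g\cdot x\qquad\text{whenever $g\ge0$ and $f$ fits in $x$.}
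\end{equation}

\subsection{Separators}

\begin{lemma}[Separators; \cite{LT}, {\cite[Lemma 2.3]{Thorup}}]\label{lem:sep}
Let $G$ be a connected undirected planar graph, $T$ a rooted spanning tree of $G$, and $S\subseteq V(G)$. In polynomial time one can find three paths of $T$, each starting at the root, such that after their vertices are deleted every component contains at most $|S|/2$ vertices of $S$.
\end{lemma}

\subsection{Linear Programming Relaxations}\label{sec:lp}

The \emph{path LP} of either problem minimizes $c\cdot x$ over $x\ge0$, subject to each demand, $(r,t)$ or $(s_i,t_i)$, having a unit flow that fits in $x$ and uses only paths of length at most $h$. This is the relaxation used in \cite{HHJK}.

For LC-DST we use the weaker \emph{average LP}:
\[
\min\ c\cdot x\quad\text{s.t.}\quad\text{each terminal $t$ has a unit $r$--$t$ flow $f$ that fits in $x$ and has $l(f)\le h$.}
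\]
Its value is at most that of the path LP. It has polynomial size when flows are written with edge variables. The two formulations agree, because decomposing an edge flow into paths and dropping its cycles increases neither load nor length.

\section{LP-Competitive Length-Constrained Directed Steiner Tree}\label{sec:dst}

We prove the following rounding statement, from which Theorem~\ref{thm:dst} is immediate.

\begin{lemma}[Rounding]\label{lem:round}
Let $G$ be a planar digraph with root $r$ and terminals $S\subseteq V\setminus\{r\}$, and let $L$ be a positive integer with $|S|<2^L$. Given $x\in\mathbb Q_{\ge0}^E$, $h>0$ and $\epsilon\in(0,1)$, one can find in polynomial time a set $F\subseteq E$ with $c(F)\le(6L^2/\epsilon)\,(c\cdot x)$ such that
\[
d_F(r,t)\le l(f)+\epsilon h
\]
for every $t\in S$ and every unit $r$--$t$ flow $f$ that fits in $x$ and has $l(f)\le h$.
\end{lemma}

\subsection{Algorithm}

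Delete the edges with $x_e=0$, which carry no flow, and fix
\[
\delta=\epsilon h/L,\qquad B=(1+\epsilon)h.
\]
We return $\Round(G,l,S)$, defined in Algorithm~\ref{alg:round}. An edge keeps its identity, its cost and its value $x_e$ throughout the recursion. Only its tail and its length can change.

\begin{algorithm}[H]
\caption{$\Round(G,l,S)$}\label{alg:round}
\begin{algorithmic}[1]
\State If $S=\emptyset$, \Return $\emptyset$.
\State Let $X=\sum_{e\in E(G)}c(e)x_e$ and $w=l+(\delta/X)\,c$. If $X=0$, let $w=l$.
\State Delete every vertex whose $w$-distance from $r$ exceeds $B$.
\State Apply Lemma~\ref{lem:sep} to the remaining graph and terminals, using a $w$-shortest path arborescence rooted at $r$. Let $Q$ be the union of the three paths.
\For{each component $C$ left after also deleting $V(Q)$}
  \State Let $G_C$ consist of $r$ and $C$, and let $l_C=l$ on the edges of $C$.
  \For{each edge $e=(a,u)$ with $a\in Q$ and $u\in C$}
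    \State Add $e$ to $G_C$ as an edge $(r,u)$ of length $l_C(e)=l(Q[r,a])+l(e)$.
  \EndFor
  \State $F_C\gets\Round(G_C,l_C,S\cap C)$.
\EndFor
\State \Return $F=E(Q)\cup\bigcup_CF_C$.
\end{algorithmic}
\end{algorithm}

Line 3 does not change the $w$-distance from $r$ to any surviving vertex, since all vertices of a shortest path to it survive too. Each $G_C$ is obtained from $G$ by deletions and by contracting the tree $Q$, so it is planar. The graphs $G_C$ are edge-disjoint, and each has at most $|S|/2$ terminals.

In the next two lemmas, $(G,l,S)$ is the input of an arbitrary call, $F$ is its output, and $j\ge0$ is an integer with $|S|<2^j$. Both proofs are by induction on $j$. Both lemmas are trivial when $S=\emptyset$, which covers $j=0$.

\subsection{Bounding the Cost}

\begin{lemma}[Cost]\label{lem:cost}
$c(F)\le3jBX/\delta$.
\end{lemma}
\begin{proof}
If $X=0$, then every edge of $G$ has cost $0$. Otherwise, each of the three paths of $Q$ has $w$-weight at most $B$, and hence cost at most $BX/\delta$. The graphs $G_C$ are edge-disjoint, so their values of $X$ sum to at most $X$. By induction, the recursive calls together cost at most $3(j-1)BX/\delta$.
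\end{proof}

\subsection{Bounding the Length}

\begin{lemma}[Length]\label{lem:length}
For every $t\in S$ there is a toll $\pi:E(G)\to\mathbb R_{\ge0}$ with $\pi\cdot x\le j\delta$ such that every $r$--$t$ path $P$ in $G$ with $l(P)+\pi(P)\le B$ satisfies
\[
d_F(r,t)\le l(P)+\pi(P).
\]
\end{lemma}
\begin{proof}
If $t$ lies in one of the components $C$, let $\pi'$ be the toll that induction gives for $t$ in $G_C$, extended by zero to $E(G)$. Otherwise let $\pi'=0$. Define
\[
\pi=(w-l)+\pi'.
\]
Since $(w-l)\cdot x\le\delta$, we have $\pi\cdot x\le j\delta$.

Let $P$ be an $r$--$t$ path with $l(P)+\pi(P)=w(P)+\pi'(P)\le B$. Then $w(P)\le B$, so Line 3 deletes no vertex of $P$. Let $a$ be the last vertex of $P$ on $Q$, which exists because $r\in Q$. As $Q[r,a]$ is a $w$-shortest path and $l\le w$,
\begin{equation}\label{eq:swap}
l(Q[r,a])+l(P[a,t])\le w(P[r,a])+w(P[a,t])=w(P).
\end{equation}
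If $a=t$, then $Q[r,t]\subseteq F$ and \eqref{eq:swap} finishes the proof.

Otherwise, all vertices of $P$ after $a$ lie in the component $C$ containing $t$. So $P[a,t]$ becomes an $r$--$t$ path $P'$ in $G_C$, and $l_C(P')$ is exactly the left side of \eqref{eq:swap}. Therefore
\[
l_C(P')+\pi'(P')\le w(P)+\pi'(P)=l(P)+\pi(P)\le B.
\]
By induction, $F_C$ contains an $r$--$t$ path $R$ of $G_C$ with $l_C(R)\le l(P)+\pi(P)$. In $G$, the first edge of $R$ leaves some vertex $a'\in Q$, and its other edges lie in $C$. Thus $Q[r,a']$ followed by $R$ is an $r$--$t$ path in $F$, and its $l$-length is $l_C(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dst}}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Apply the two lemmas to the top call with $j=L$. Lemma~\ref{lem:cost} gives
\[
c(F)\le\frac{3LB}{\delta}\,(c\cdot x)=\frac{3(1+\epsilon)L^2}{\epsilon}\,(c\cdot x)\le\frac{6L^2}{\epsilon}\,(c\cdot x).
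\]
Let $t$ and $f$ be as in the statement, and let $\pi$ be the toll for $t$. By \eqref{eq:avg}, $\pi(f)\le L\delta=\epsilon h$. The average of $l(P)+\pi(P)$ under $f$ is therefore at most $l(f)+\epsilon h$, so some path $P$ has
\[
l(P)+\pi(P)\le l(f)+\epsilon h\le B.
\]
Lemma~\ref{lem:length} now gives $d_F(r,t)\le l(f)+\epsilon h$.

The recursion has $O(\log|S|)$ levels, and the calls on one level are edge-disjoint. Each call computes one shortest path tree and one separator. Every modified length is the length of a path in the input graph, so all numbers have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dst}]
Solve the average LP and apply Lemma~\ref{lem:round} to an optimal $x$, with $L=\lfloor\log_2k\rfloor+1$. Every terminal ends up within distance $(1+\epsilon)h$ of $r$. The cost is at most $6L^2/\epsilon$ times the value of the average LP, which is at most the value of the path LP.
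\end{proof}

\section{LP-Competitive Length-Constrained Steiner Forest}\label{sec:sf}

This section proves Theorem~\ref{thm:sf}. We obtain length slack $1+3\epsilon$, so the theorem follows by rescaling $\epsilon$. Lemma~\ref{lem:round} applies to undirected graphs with $12$ in place of $6$: replace each edge by two opposite edges with the same cost, length and $x$-value.

We use two standard facts.
\begin{itemize}
\item In polynomial time one can find a feasible solution of the path LP, with its paths listed explicitly, whose cost is at most twice the optimum. One runs the ellipsoid method on the dual, separating approximately with the restricted shortest path scheme of \cite{Hassin}; see \cite[Section 2]{DK}.
\item For weighted set cover on at most $k$ elements, the greedy algorithm pays at most $1+\ln k$ times the cost of any fractional cover \cite{Chvatal}.
\end{itemize}

\subsection{Algorithm}

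Let $x$ and $f^1,\dots,f^k$ be such an LP solution, and let $X=c\cdot x$. A \emph{flow path} is a path in the support of some $f^i$; it remembers its pair $i$. The endpoints of the pairs are the \emph{terminals}. Set
\[
L=\lfloor\log_22k\rfloor+1,\qquad K=\lceil L^2/\epsilon\rceil,\qquad J=\lceil\log_K2k\rceil,\qquad M=21LJ/\epsilon.
\]
By \eqref{eq:avg}, $c(f^i)\le X$ for every $i$. If $k<K$, we buy the cheapest flow path of each pair, pay at most $KX$, and are done. So assume $K\le k$.

\paragraph{Step 1: Scales.}
If a pair has a flow path of cost at most $X/k$, buy that path and discard the pair. This costs at most $X$ in total. Then discard all flow paths of cost more than $2X$. By Markov's inequality, each remaining pair keeps at least half of its flow. Each remaining flow path has cost in $(\gamma/K,\gamma]$ for exactly one \emph{scale} $\gamma\in\{K^jX/k:1\le j\le J\}$.

\paragraph{Step 2: Chunks.}
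Do the following separately for each scale $\gamma$, starting from the whole graph. Let $w=l+(h/\gamma)\,c$, so that every flow path of this scale has $w$-weight at most $2h$. In one \emph{round}, take each current component $H$ that contains a terminal, apply Lemma~\ref{lem:sep} to its terminals and a $w$-shortest path tree of $H$ with any root, and delete the vertices of the three paths. After $L$ rounds no terminal is left.

Cut each separator path into vertex-disjoint \emph{chunks} by repeatedly removing its longest prefix of $w$-weight at most $\epsilon h$. A chunk has length at most $\epsilon h$ and cost at most $\gamma$. The first vertices of consecutive chunks are at $w$-distance more than $\epsilon h$ along the path.

A flow path of scale $\gamma$ contains a terminal, so there is a first round in which it loses a vertex. At the start of that round it lies inside a single component $H$. \emph{Assign} it to one of the chunks of $H$ from that round that it meets.

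\paragraph{Step 3: Candidates.}
For a chunk $C$, let $E_C$ be the set of edges on the flow paths assigned to $C$, and let $X_C=\sum_{e\in E_C}c(e)x_e$. Let $y_{i,C}$ be the amount of $f^i$ assigned to $C$. For each \emph{threshold} $\theta\in\{1,\frac12,\frac14,\dots\}$ with $\theta\ge1/(8M)$, let
\[
D_{C,\theta}=\{i:y_{i,C}\ge\theta\}.
\]
If this set is nonempty, contract $C$ to a root in the graph $C\cup E_C$. Apply Lemma~\ref{lem:round} to the vector $x/\theta$, taking as terminals those endpoints of pairs in $D_{C,\theta}$ that are not on $C$. The \emph{candidate} $F_{C,\theta}$ is the output together with $E(C)$.

\paragraph{Step 4: Covering.}
Cover the remaining pairs greedily by the sets $D_{C,\theta}$, with costs $c(F_{C,\theta})$, and buy the chosen candidates.

\subsection{Cost and Length Analysis}

\begin{lemma}[Candidates]\label{lem:cand}
The candidate $F_{C,\theta}$ joins every pair of $D_{C,\theta}$ by a path of length at most $(1+3\epsilon)h$, and it costs at most $13KX_C/\theta$.
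\end{lemma}
\begin{proof}
Fix $i\in D_{C,\theta}$. Take each flow path $P$ of pair $i$ assigned to $C$. Keep its segment from $s_i$ to its first vertex on $C$, and its segment from its last vertex on $C$ to $t_i$. Give both segments the value $f^i_P/y_{i,C}$. After contraction, these segments form unit flows $g$ and $g'$ from the root to $s_i$ and to $t_i$. Each fits in $x/\theta$, and $l(g)+l(g')\le h$.

By Lemma~\ref{lem:round}, the candidate contains paths from $C$ to $s_i$ and to $t_i$ of lengths at most $l(g)+\epsilon h$ and $l(g')+\epsilon h$. (For an endpoint on $C$, take the trivial path.) Joining them along $C$ adds at most $\epsilon h$.

The output of Lemma~\ref{lem:round} costs at most $12KX_C/\theta$. Let $\gamma$ be the scale of $C$. Pair $i$ sends at least $\theta$ flow inside $E_C$ on paths of cost more than $\gamma/K$, and this flow fits in $x$. Hence $X_C\ge\theta\gamma/K$, which gives $c(C)\le\gamma\le KX_C/\theta$.
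\end{proof}

\begin{lemma}[Overlap]\label{lem:overlap}
The flow paths through any vertex $v$ are assigned to at most $M$ different chunks.
\end{lemma}
\begin{proof}
Fix a scale and a round. Only chunks of the component $H$ containing $v$ matter, so fix one of its three separator paths $Q$. If a flow path through $v$ is assigned to a chunk of $Q$, then the first vertex of that chunk is within $w$-distance $2h+\epsilon h\le3h$ of $v$ in $H$. Since $Q$ is a shortest path of $H$, all such first vertices lie on a subpath of $Q$ of weight at most $6h$. There are thus at most $6/\epsilon+1\le7/\epsilon$ of them. Multiply by $3$ paths, $L$ rounds and $J$ scales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Give each set $D_{C,\theta}$ the weight $8\theta$. We first check that this is a fractional cover. For a remaining pair $i$, the numbers $y_{i,C}$ sum to at least $1/2$. At most $M$ of them are nonzero, by Lemma~\ref{lem:overlap} applied to $s_i$. So those with $y_{i,C}\ge1/(4M)$ sum to at least $1/4$. For each of these there is a threshold $\theta\in(y_{i,C}/2,\,y_{i,C}]$, and then $i\in D_{C,\theta}$. The total weight covering $i$ is therefore at least $8\cdot\frac12\cdot\frac14=1$.

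There are $O(\log M)$ thresholds, and Lemma~\ref{lem:overlap} gives $\sum_CX_C\le MX$. By Lemma~\ref{lem:cand}, the fractional cover costs
\[
\sum_{C,\theta}8\theta\,c(F_{C,\theta})\le\sum_{C,\theta}104KX_C=O(KM\log M)\,X.
\]
Since $J\le L$, we have $M\le21K$ and so $\log M=O(\log K)$. Since $K\le k$, we have $J\log_2K\le\log_22k+\log_2K\le2L$. Together these give $M\log M=O(L^2/\epsilon)=O(K)$.

Step 4 therefore pays $O(K^2\log k)\,X=O(\log^5k/\epsilon^2)\,X$, and Step 1 pays at most $X$. The length bound is part of Lemma~\ref{lem:cand}. There are polynomially many chunks and thresholds, so the algorithm runs in polynomial time.
\end{proof}

\appendix
\section{Length-Constrained Directed Steiner Forest}\label{sec:dsf}

Chekuri and Jain \cite{CJ} reduce planar LC-DSF to planar LC-DST. We quote their reduction in the form recorded in \cite[Appendix A]{HHJK}: a polynomial-time LP-competitive $\alpha$ approximation with length slack $\beta$ for planar LC-DST yields a polynomial-time $O(\alpha\log^4k)$ approximation with length slack $6\beta$ for planar LC-DSF.

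Applying it to Theorem~\ref{thm:dst} with $\epsilon/6$ recovers \cite[Theorem 1.3]{HHJK}, an $O(\log^6k/\epsilon)$ approximation with length slack $6+\epsilon$. We do not simplify the reduction itself, and Theorems~\ref{thm:dst} and~\ref{thm:sf} do not depend on it.

\end{document}
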